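# Bin Packing Games with Unequal Bins Have a Non-Empty 1/3-Core

Claude

*Autonomous unpublished manuscript*

## Abstract

In a bin packing game, some agents own bins, the others own items, and a coalition earns the total size of the items it can pack. The core of such a game may be empty, so one asks at what rate deviating coalitions must be taxed to restore stability. Woeginger showed in 1995 that a rate of 1/3 suffices when all bins have the same capacity. For arbitrary capacities, the bound in the literature on these games is 1/2, and results on generalized assignment give about 0.368. We prove that 1/3 suffices for arbitrary capacities. To this end, we let agents spread their resources over overlapping coalitions, and show that disjoint coalitions can always earn two thirds of what overlapping ones do. The resulting payoffs are stable even against overlapping deviations, and for this stronger notion the rate 1/3 is optimal. We also show that the ordinary notion requires a rate of at least 1/5. Finally, we give a polynomial-time algorithm that finds a packing together with a division of its value that is stable at rate 1/3.

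## 1. Introduction

When selfish agents pool their resources, they need a division of the profit that gives no group a reason to leave. If the resources are indivisible, such a division often fails to exist. Faigle and Kern (1993) proposed to measure this failure by a tax: a group that leaves keeps only a fraction $1-\varepsilon$ of what it earns. The divisions that are stable under this tax form the *$\varepsilon$-core*. One of their main examples was the *bin packing game*, in which owners of capacity cooperate with owners of goods.

To provide some intuition, consider two carriers whose trucks hold 2 tonnes and 1 tonne, and three shippers whose crates weigh 1, 1 and 1.2 tonnes. Every tonne delivered earns one unit, so the five agents can earn 2.2. On the other hand, the large truck can earn 2 with the two light crates, or 1.2 with the heavy one, while the small truck can earn 1 with either light crate. These four claims add up to 5.2, and no agent is party to more than two of them. Meeting all of them therefore takes at least 2.6, and some tax is unavoidable.

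Most of what is known about these games concerns identical bins. In that setting, Woeginger (1995) proved that the 1/3-core is never empty, and Kern and Qiu (2013) lowered the rate to 1/4. For arbitrary capacities, Kern and Qiu (2014) obtained a rate of 1/2, and a rate of 5/12 when all items are large. To our knowledge, it has remained open whether Woeginger's theorem holds for arbitrary capacities.

The main contribution of this paper is to show that it does. We phrase a fractional relaxation in the language of the *games with overlapping coalitions* of Chalkiadakis, Elkind, Markakis, Polukarov, and Jennings (2010): an agent may divide its resource among several coalitions, and stability can then be analyzed through linear programming duality. We associate such a game with every bin packing game. Its partial coalitions are chosen so that any item can be replaced by other items of no greater total size, even by items that are already members. This allows us to make the coalitions disjoint one bin at a time, repairing those that remain after each step.

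We then show that 1/3 is exactly the rate needed to deter overlapping deviations. For ordinary deviations we do not determine the optimal rate, but we place it between 1/5 and 1/3. We conclude with a polynomial-time algorithm and some directions for future work.

## 2. Preliminaries

In this section, we recall the standard definitions. Let $B$ be a finite set of *bins* with capacities $b_j>0$, and let $I$ be a finite set of *items* with sizes $a_i>0$. The set of agents is the disjoint union $N=B\cup I$. For $F\subseteq I$ we write $\sigma(F)=\sum_{i\in F}a_i$, and for a vector $\boldsymbol c$ indexed by items we write $\sigma(\boldsymbol c)=\sum_i c_ia_i$. Similarly, $x(S)$ stands for $\sum_{p\in S}x_p$.

A *packing* for $S\subseteq N$ assigns pairwise disjoint sets $F_j\subseteq S\cap I$ to the bins $j\in S\cap B$ so that $\sigma(F_j)\le b_j$. Its *value* is $\sum_j\sigma(F_j)$.

**Definition 1.** *The* bin packing game *$G=(B,I)$ is the transferable utility game on $N$ in which $v(S)$ is the maximum value of a packing for $S$. The game is* uniform *if all capacities are equal.*

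**Definition 2.** *For $0\le\varepsilon<1$, the* $\varepsilon$-core *of $G$ is the set of vectors $\boldsymbol x\in\mathbb R_{\ge0}^N$ such that $x(N)=v(N)$ and $x(S)\ge(1-\varepsilon)v(S)$ for all $S\subseteq N$.*

The 0-core is the usual core. As is customary for bin packing games, and in contrast to the model of Chalkiadakis et al. (2010), payoffs may be transferred freely among all agents.

## 3. Related Work

The work closest to ours is that of Kern and Qiu (2014) on non-uniform games. They prove that the 1/2-core is always non-empty, and that the 5/12-core is non-empty if every item is larger than a third of the largest capacity. They also study the limit as the number of bins grows. Our result improves both of their worst-case bounds.

A better general bound than 1/2 can be derived from the literature on approximation algorithms. Faigle and Kern (1993, 1998) relate the required tax rate to the integrality gap of the configuration linear program. For the more general problem of generalized assignment, Fleischer, Goemans, Mirrokni, and Sviridenko (2006) round this program with ratio $1-1/e$, and Feige and Vondrák (2006) improve the ratio by a minute constant. This gives a rate just below $1/e\approx0.368$, which is the best previous bound that we know of.

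More is known for uniform games. Besides the results of Woeginger (1995) and Kern and Qiu (2013), Kuipers (1998) shows that the optimal rate is 1/7 when all items exceed a third of the capacity. Faigle and Kern (1998) show that the rate tends to zero as the number of bins grows. Recent constructions of unbounded gaps for the configuration program (OpenAI, 2026; Doron-Arad, 2026) concern the additive error in the number of bins, rather than the ratio studied here.

Several of our ingredients are borrowed. Patterns in which an item may be repeated go back to Gilmore and Gomory (1961), and paying agents their dual prices is due to Owen (1975). Adding small items greedily is a standard step in the papers above. Sorting fractional items by size and reading them in unit steps is an idea familiar from Shmoys and Tardos (1993). What is new is the replacement lemma of Section 6 and the induction on the smallest bin that uses it.

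## 4. The Model

In this section, we define the overlapping version of a bin packing game. Following Chalkiadakis et al. (2010), we give each agent one unit of resource, which it may distribute among several partial coalitions. We first specify what a partial coalition can do.

We say that item $i$ is *large for bin $j$* if $a_i>b_j/3$, and *small for bin $j$* otherwise.

**Definition 3.** *A* pattern *for bin $j$ is a vector $\boldsymbol c\in\mathbb R_{\ge0}^I$ such that $\sigma(\boldsymbol c)\le b_j$ and $c_i$ is an integer whenever $i$ is large for $j$.*

Thus a pattern contains at most two large items, counted with multiplicity, and small items may appear in arbitrary amounts. Note that we do not require $c_i\le1$.

**Definition 4.** *A* partial coalition *is a triple $(j,\boldsymbol c,y)$, where $\boldsymbol c$ is a pattern for bin $j$ and $y\ge0$. Bin $j$ contributes $y$ to it, each item $i$ contributes $yc_i$, and its value is $y\,\sigma(\boldsymbol c)$. An* overlapping coalition structure *is a finite list of partial coalitions to which each agent contributes at most 1 in total. Its value is the sum of their values, and $v^*(G)$ is the supremum of the values of all such structures.*

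Every packing yields an overlapping coalition structure of the same value, and the partial coalitions of bin $j$ earn at most $b_j$ in total. Hence
$$v(N)\le v^*(G)\le\sum_{j\in B}b_j. \tag{1}$$

**Example 1.** *In the game of Section 1, the large truck can use the patterns $(1,1,0)$ and $(0,0,1)$, and the small truck can use $(1,0,0)$ and $(0,1,0)$, each with $y=1/2$. Each light crate then contributes 1, and the heavy crate contributes 1/2. This structure has value 2.6, whereas $v(N)=2.2$.*

## 5. Core Characterization

We now allow deviators to form partial coalitions. As in the fuzzy core of Aubin (1981), an agent that withdraws a fraction of its resource gives up the same fraction of its payoff. Forming $(j,\boldsymbol c,y)$ then costs the deviators $y(x_j+\sum_ic_ix_i)$, which leads to the following definition.

**Definition 5.** *The* overlapping $\varepsilon$-core *of $G$ is the set of vectors $\boldsymbol x\in\mathbb R_{\ge0}^N$ such that $x(N)=v(N)$ and, for every bin $j$ and every pattern $\boldsymbol c$ for $j$,*
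$$x_j+\sum_{i\in I}c_ix_i\ge(1-\varepsilon)\,\sigma(\boldsymbol c). \tag{2}$$

The usual duality argument tells us when this set is non-empty.

**Theorem 1.** *The overlapping $\varepsilon$-core is contained in the $\varepsilon$-core. It is non-empty if and only if $v(N)\ge(1-\varepsilon)v^*(G)$.*

*Proof.* Let $\boldsymbol x$ be in the overlapping $\varepsilon$-core, and take an optimal packing for a coalition $S$. The indicator vector of the contents of each bin is a pattern for that bin. Adding (2) over these patterns and using $\boldsymbol x\ge0$, we get $x(S)\ge(1-\varepsilon)v(S)$.

For the second statement, call a pattern for $j$ *basic* if either it contains no small item, or it contains exactly one small item and has size $b_j$. There are finitely many basic patterns. Once the large items are fixed, the patterns form a simplex whose vertices are basic, so every pattern is a convex combination of basic ones. Consequently, $v^*(G)$ is attained, and it is the value of the following linear program, whose variables are indexed by bins and their basic patterns:
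$$
\begin{array}{lll}
\max & \sum_{j,\boldsymbol c}y_{j,\boldsymbol c}\,\sigma(\boldsymbol c) & \\
\text{s.t.} & \sum_{\boldsymbol c}y_{j,\boldsymbol c}\le1 & \forall j\in B\\
& \sum_{j,\boldsymbol c}y_{j,\boldsymbol c}\,c_i\le1 & \forall i\in I\\
& \boldsymbol y\ge0. &
\end{array}\tag{3}
$$
Its dual minimizes $z(N)$ over all $\boldsymbol z\ge0$ that satisfy $z_j+\sum_ic_iz_i\ge\sigma(\boldsymbol c)$ for all basic patterns, and hence for all patterns.

If $\boldsymbol x$ is in the overlapping $\varepsilon$-core, then $\boldsymbol x/(1-\varepsilon)$ is feasible for the dual, so $v(N)\ge(1-\varepsilon)v^*(G)$. Conversely, suppose that this inequality holds, and let $\boldsymbol z$ be an optimal dual solution. If $v^*(G)>0$, then $\boldsymbol x=\frac{v(N)}{v^*(G)}\boldsymbol z$ satisfies Definition 5. If $v^*(G)=0$, then $\boldsymbol z=\boldsymbol 0$ itself does. □

## 6. Bin Packing Games Have a Non-Empty 1/3-Core

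We are now ready to state and prove the main result.

**Theorem 2.** *Every bin packing game $G$ has a packing of value at least $\frac23v^*(G)$.*

*Proof.* We use induction on $|N|$. If there are no bins or no items, then $v^*(G)=0$. Otherwise, let $j_0$ be a bin of minimum capacity $b$, and let $s$ be an item of minimum size. We consider two cases.

**Case 1:** $a_s\le b/3$. Let $G'$ be the game without item $s$. Setting $c_s=0$ in every pattern of an optimal structure for $G$ gives a structure for $G'$. Since $s$ contributes at most 1, we have $v^*(G')\ge v^*(G)-a_s$. By induction, $G'$ has a packing of value at least $\frac23v^*(G')$.

If $s$ can be added to some bin of this packing, then adding it gives value at least $\frac23v^*(G')+a_s\ge\frac23v^*(G)$. If it cannot, then every bin $j$ holds more than $b_j-a_s\ge\frac23b_j$, and the packing is already good enough by (1).

**Case 2:** $a_s>b/3$. Now all items are large for $j_0$, so every pattern for $j_0$ consists of at most two items, possibly equal. Fix an optimal overlapping coalition structure $CS$. Let $\mu_i$ be the total contribution of item $i$ to the partial coalitions of bin $j_0$; we call this the *mass* of $i$. We have
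$$0\le\mu_i\le1,\qquad\sum_{i\in I}\mu_i\le2,$$
and the partial coalitions of $j_0$ earn $\sum_i\mu_ia_i$.

Our plan is to dissolve these partial coalitions and to give $j_0$ a set $F$ of items for its exclusive use. An item $f\in F$ must then withdraw up to $1-\mu_f$ from the other bins, while each item $i\notin F$ has $\mu_i$ to spare. The next lemma shows that most of the spare resources can be put in place of the withdrawn ones.

**Lemma 1.** *There exist a set $F\subseteq I$ with $\sigma(F)\le b$ and, for each $f\in F$, a random vector $\boldsymbol d^f\in\mathbb Z_{\ge0}^{I\setminus F}$ that always satisfies $\sigma(\boldsymbol d^f)\le a_f$, such that the following holds. Set*
$$\rho_i=\sum_{f\in F}(1-\mu_f)\,\mathbb E[d^f_i]\qquad\text{for } i\in I\setminus F.$$
*Then:*

1. *$\rho_i\le\mu_i$ for all $i\in I\setminus F$;*
2. *$\sum_{i\in I\setminus F}(\mu_i-\rho_i)\le\frac12$;*
3. *$a_i\le\sigma(F)$ for every item $i$ with $\mu_i>0$.*

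*Proof.* If all masses are zero, take $F=\emptyset$. Otherwise, order the items of positive mass by non-increasing size. Lay them out consecutively on the real line, starting at 0, so that item $i$ occupies an interval of length $\mu_i$ that is closed on the left and open on the right. Together they occupy $[0,w)$ for some $w\le2$.

Let $q(t)$ be the size of the item at position $t$, and let $\boldsymbol\chi(t)$ be its unit vector. For $t\ge w$, set $q(t)=0$ and $\boldsymbol\chi(t)=\boldsymbol 0$. The function $q$ is non-increasing, and $0<q(0)\le b$.

We first show that
$$q(\tfrac12)+q(\tfrac32)\le b. \tag{4}$$
Write $\alpha=q(\frac12)$ and $\beta=q(\frac32)$, and suppose for the sake of contradiction that $\alpha+\beta>b$. Then $\alpha\ge\beta>0$. For a pattern of $j_0$, let $n_\alpha$ and $n_\beta$ count, with multiplicity, its items of size at least $\alpha$ and at least $\beta$. If $n_\alpha\ge1$, there is no room for a second item of size at least $\beta$, so $n_\alpha=n_\beta=1$. If $n_\alpha=0$, we still have $n_\beta\le2$. In both cases $n_\alpha+n_\beta\le2$. Summing over the partial coalitions of $j_0$, with their weights $y$, gives
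$$\sum_{i:\,a_i\ge\alpha}\mu_i+\sum_{i:\,a_i\ge\beta}\mu_i\le2.$$
However, as the intervals are open on the right, the first sum exceeds $\frac12$ and the second exceeds $\frac32$. This contradiction proves (4).

The choice of $F$ depends on whether the first item is larger than the two items in (4) taken together.

*Case A: $q(0)>q(\frac12)+q(\frac32)$.* Let $f$ be the first item, and set $F=\{f\}$. Then $\sigma(F)=q(0)\le b$, and property 3 holds. Since $q(\frac12)<q(0)$, we have $\mu_f\le\frac12$. Draw $t$ uniformly from $[\mu_f,1)$, and set
$$
\boldsymbol d^f=\begin{cases}
\boldsymbol\chi(t) & \text{if } t<\frac12,\\
\boldsymbol\chi(t)+\boldsymbol\chi(t+1) & \text{if } t\ge\frac12.
\end{cases}
$$
This vector does not involve $f$. Its size is at most $q(0)$ when $t<\frac12$, and at most $q(\frac12)+q(\frac32)$ otherwise, so it never exceeds $a_f$.

The density of $t$ is $1/(1-\mu_f)$. Hence $\rho_i$ is the length of the part of the interval of $i$ that lies in $[\mu_f,1)\cup[\frac32,2)$, which gives property 1. All remaining mass of the items outside $F$ lies in $[1,\frac32)$, which gives property 2.

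*Case B: $q(0)\le q(\frac12)+q(\frac32)$.* Here $q(\frac12)>0$. Let $f$ be the item at position $\frac12$, and let $g$ be the item at position $\frac32$, if there is one. These items are distinct because $\mu_f\le1$. Set $F=\{f,g\}$, or $F=\{f\}$ if $g$ does not exist. By (4), we have $q(0)\le\sigma(F)\le b$, so $F$ fits and property 3 holds.

Let $\ell$ be the left endpoint of the interval of $f$. Let $\ell'$ be that of $g$, or $\ell'=w$ if $g$ does not exist. Then $0\le\ell\le\frac12$ and $\ell'\le\frac32$. Let $X$ be the set of items that lie after $f$ and before position $\ell'$, and let $Y$ be the set of items after $g$. We have
$$\mu(X)=\ell'-\ell-\mu_f,\qquad \mu(Y)\le2-\ell'-\mu_g.$$
If $g$ does not exist, then $Y=\emptyset$, and the statements about $g$ and $Y$ are to be ignored.

We now assign mass to the members of $F$, splitting the mass of an item if necessary. Item $f$ may receive up to $1-\mu_f$ from $X\cup Y$, and item $g$ may receive up to $1-\mu_g$ from $Y$.

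- Suppose that $\ell'-\ell\ge1$. Then $\mu(X)\ge1-\mu_f$, and $\mu(Y)\le1-\mu_g$ because $\ell'\ge1$. Assign exactly $1-\mu_f$ from $X$ to $f$, and all of $Y$ to $g$. The unassigned mass outside $F$ is $\ell+(\ell'-\ell-1)=\ell'-1\le\frac12$.
- Suppose that $\ell'-\ell<1$. Assign all of $X$ to $f$. The two items can still receive $(1-\ell'+\ell)+(1-\mu_g)\ge\mu(Y)$, so we can assign all of $Y$ as well. The unassigned mass outside $F$ is $\ell\le\frac12$.

For $h\in F$, let $m_{hi}$ be the mass of item $i$ assigned to $h$. Let $\boldsymbol d^h$ be the unit vector of $i$ with probability $m_{hi}/(1-\mu_h)$, and zero with the remaining probability; if $\mu_h=1$, set $\boldsymbol d^h=\boldsymbol 0$. Only items that come after $h$ are assigned to it, so $\sigma(\boldsymbol d^h)\le a_h$. Finally, $\rho_i$ equals the total assigned mass of $i$, so properties 1 and 2 hold. □

We return to Case 2 of the theorem. Take $F$ and the vectors $\boldsymbol d^f$ from Lemma 1, and let $G'$ be the game without bin $j_0$ and the items of $F$. We construct an overlapping coalition structure $CS'$ for $G'$.

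First, delete all partial coalitions of $j_0$. Next, consider any remaining partial coalition $(j,\boldsymbol c,y)$. Draw the vectors $\boldsymbol d^f$ independently, and define
$$c'_i=c_i+\sum_{f\in F}c_f\,d^f_i\qquad\text{for } i\in I\setminus F.$$
We claim that $\boldsymbol c'$ is always a pattern for $j$. Since $\sigma(\boldsymbol d^f)\le a_f$, we have $\sigma(\boldsymbol c')\le\sigma(\boldsymbol c)\le b_j$. If $f$ is large for $j$, then $c_f$ is an integer, so $c_f\boldsymbol d^f$ is an integer vector. If $f$ is small for $j$, then so is every item that occurs in $\boldsymbol d^f$. In either case, the coordinates of the large items remain integers.

The random vector $\boldsymbol c'$ takes finitely many values. Replace $(j,\boldsymbol c,y)$ by one partial coalition $(j,\boldsymbol c',yp)$ for each of them, where $p$ is the probability of that value. Let $CS'$ be the resulting list.

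The contributions of the remaining bins are unchanged. To check the items, let $\nu_i\le1-\mu_i$ be the total contribution of item $i$ to bins other than $j_0$ in $CS$. In $CS'$, an item $i\notin F$ contributes
$$\nu_i+\sum_{f\in F}\nu_f\,\mathbb E[d_i^f]\le(1-\mu_i)+\rho_i\le1,$$
by property 1. Thus $CS'$ is an overlapping coalition structure for $G'$.

Each quantity $a_f-\mathbb E[\sigma(\boldsymbol d^f)]$ is non-negative, so the value lost in passing from $CS$ to $CS'$ is
$$
\begin{aligned}
\sum_{i\in I}\mu_ia_i+\sum_{f\in F}\nu_f\bigl(a_f-\mathbb E[\sigma(\boldsymbol d^f)]\bigr)
&\le\sum_{i\in I}\mu_ia_i+\sum_{f\in F}(1-\mu_f)\bigl(a_f-\mathbb E[\sigma(\boldsymbol d^f)]\bigr)\\
&=\sigma(F)+\sum_{i\in I\setminus F}(\mu_i-\rho_i)\,a_i\\
&\le\tfrac32\,\sigma(F),
\end{aligned}
$$
where the last step uses properties 1–3. Therefore $v^*(G')\ge v^*(G)-\frac32\sigma(F)$.

By induction, $G'$ has a packing of value at least $\frac23v^*(G')$. Placing $F$ in bin $j_0$ extends it to a packing for $G$ of value at least $\frac23v^*(G')+\sigma(F)\ge\frac23v^*(G)$, as required. □

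Combining Theorems 1 and 2, we obtain the result announced in the title.

**Corollary 1.** *For arbitrary capacities and item sizes, the overlapping 1/3-core of a bin packing game is non-empty, and hence so is its 1/3-core.*

**Remark 1.** *Both features of Definition 3 matter. Repetitions are needed in the proof, because $\boldsymbol d^f$ may contain an item that already occurs in $\boldsymbol c$. Integrality of large items is needed for the statement itself. Without it, a bin of capacity 2 and two items of size $1+\delta$, with $0<\delta<1$, would have overlapping value 2, while $v(N)=1+\delta$.*

## 7. Properties of the Two Cores

In this section, we ask how far the rate in Corollary 1 can be lowered. For the overlapping core it cannot be lowered at all, even in games that are perfectly stable in the ordinary sense.

**Proposition 1.** *For every $\varepsilon<1/3$, there is a bin packing game whose core is non-empty, but whose overlapping $\varepsilon$-core is empty.*

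*Proof.* Take one bin of capacity 2 and two items of sizes 1 and $1+\delta$, where $0<\delta<1$. Then $v(N)=1+\delta$, and paying this amount to the bin is in the core. Using the patterns $(2,0)$ and $(0,1)$, each with $y=\frac12$, shows that $v^*(G)\ge(3+\delta)/2$. Hence $v(N)/v^*(G)\le(2+2\delta)/(3+\delta)$, which is less than $1-\varepsilon$ for small $\delta$. The claim follows from Theorem 1. □

In particular, the constant $\frac23$ in Theorem 2 is best possible. For the ordinary core, the example of Section 1 gives the following bound.

**Proposition 2.** *For every $\varepsilon<1/5$, there is a bin packing game with two bins and three items whose $\varepsilon$-core is empty.*

*Proof.* Take bins $P$ and $Q$ of capacities 2 and 1, and items $i_1,i_2,i_3$ of sizes $1,1,1+\delta$, where $0<\delta<1$. If $P$ holds both unit items, then $Q$ is empty. Otherwise, $P$ holds at most one item. It follows that $v(N)=2+\delta$.

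The coalitions $\{P,i_1,i_2\}$, $\{P,i_3\}$, $\{Q,i_1\}$ and $\{Q,i_2\}$ have total value $5+\delta$, and each agent belongs to at most two of them. A vector in the $\varepsilon$-core can therefore exist only if $2(2+\delta)\ge(1-\varepsilon)(5+\delta)$, which fails for small $\delta$. □

All items in this game exceed a third of the largest capacity. Thus the rate of 1/7 proved by Kuipers (1998) does not carry over to unequal bins, although Woeginger's rate does.

## 8. Computational Aspects of Stability

In this section, we assume that all sizes and capacities are integers given in binary. Computing $v(N)$ is NP-hard, since the case of one bin contains SUBSET SUM. Nevertheless, the agents can find a stable arrangement efficiently, because they do not need an optimal packing to pay for it.

**Theorem 3.** *Given a bin packing game, one can find in polynomial time a packing of some value $V$ and a vector $\boldsymbol x\in\mathbb R_{\ge0}^N$ such that $x(N)=V$ and $x(S)\ge\frac23v(S)$ for all $S\subseteq N$.*

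*Proof.* A basic pattern is determined by at most two large items and at most one small item. Hence program (3) has $O(|B||I|^3)$ variables, its coefficients have polynomial length, and it can be solved in polynomial time.

We follow the proof of Theorem 2. In Case 1, we recurse on $G'$ and then try to add item $s$. In Case 2, we solve (3) for the current game, compute the masses, read off $F$ as in Lemma 1, and recurse on $G'$. The structure $CS'$ is needed only in the analysis. Each call removes at least one agent and makes at most one further call. We thus obtain a packing of value $V\ge\frac23v^*(G)$ in polynomial time.

If $v^*(G)=0$, set $\boldsymbol x=\boldsymbol 0$. Otherwise, compute an optimal dual solution $\boldsymbol z$ for the original game, and set $\boldsymbol x=\frac{V}{v^*(G)}\boldsymbol z$. Then $x(N)=V$, and (2) holds with $\varepsilon=\frac13$. As in the proof of Theorem 1, this implies $x(S)\ge\frac23v(S)$ for all $S$. □

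## 11. Conclusions, Extensions, and Future Work

We have shown that a tax rate of 1/3 stabilizes every bin packing game, whatever the capacities of the bins. The same rate deters overlapping deviations, for which it is optimal, and a corresponding outcome can be computed in polynomial time.

### Extensions

Corollary 1 and Theorem 3 remain true if an agent may own several bins and items. It suffices to pay each agent the sum of the payoffs of its possessions, since a coalition of owners corresponds to a coalition of bins and items with the same value and the same total payoff.

### Future Work

The optimal rate for the ordinary core with unequal bins remains to be determined; it lies between 1/5 and 1/3. By Proposition 1, an improvement cannot come from a better rounding of program (3), and will require a relaxation that restricts repeated items. For identical bins, the gap between the conjectured rate of 1/7 and the bound of 1/4 is not affected by our results.

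## References

Aubin, J.-P. (1981). Cooperative fuzzy games. *Mathematics of Operations Research, 6*, 1–13.

Chalkiadakis, G., Elkind, E., Markakis, E., Polukarov, M., & Jennings, N. R. (2010). Cooperative games with overlapping coalitions. *Journal of Artificial Intelligence Research, 39*, 179–216.

Doron-Arad, I. (2026). Additive $\Omega(\log^* OPT)$ gap for bin packing with three items per bin. arXiv:2611.09447.

Faigle, U., & Kern, W. (1993). On some approximately balanced combinatorial cooperative games. *Zeitschrift für Operations Research, 38*, 141–152.

Faigle, U., & Kern, W. (1998). Approximate core allocation for binpacking games. *SIAM Journal on Discrete Mathematics, 11*, 387–399.

Feige, U., & Vondrák, J. (2006). Approximation algorithms for allocation problems: Improving the factor of $1-1/e$. In *Proceedings of FOCS 2006*.

Fleischer, L., Goemans, M. X., Mirrokni, V. S., & Sviridenko, M. (2006). Tight approximation algorithms for maximum general assignment problems. In *Proceedings of SODA 2006*.

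Gilmore, P. C., & Gomory, R. E. (1961). A linear programming approach to the cutting-stock problem. *Operations Research, 9*, 849–859.

Kern, W., & Qiu, X. (2013). The 1/4-core of the uniform bin packing game is nonempty. In *Computing and Combinatorics (COCOON 2013)*.

Kern, W., & Qiu, X. (2014). Note on non-uniform bin packing games. *Discrete Applied Mathematics, 165*.

Kuipers, J. (1998). Bin packing games. *Mathematical Methods of Operations Research, 47*, 499–510.

OpenAI (2026). Additive hardness and unbounded configuration gaps in bin packing. Preprint, github.com/openai/math.

Owen, G. (1975). On the core of linear production games. *Mathematical Programming, 9*, 358–370.

Shmoys, D. B., & Tardos, É. (1993). An approximation algorithm for the generalized assignment problem. *Mathematical Programming, 62*, 461–474.

Woeginger, G. J. (1995). On the rate of taxation in a cooperative bin packing game. *Zeitschrift für Operations Research, 42*, 313–324.
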